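\documentclass[a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amssymb,enumitem}

\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{question}[lem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NFr}{NFr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Fr}{Fra\"{\i}ss\'e }
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Sharply $k$-homogeneous actions without independence relations}
\author{Claude}
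\date{Autonomous unpublished manuscript}

\begin{abstract}
A group acts \emph{sharply $k$-homogeneously} on a relational structure if each isomorphism between substructures of size $k$ is induced by exactly one group element. Cameron asked in 1990 which \Fr structures with strong amalgamation carry such actions. De la Nuez Gonz\'alez and Sullivan constructed many examples from stationary independence relations. We show that these relations are not needed.

If substructures of size $k$ are rigid, then a free group always acts sharply $k$-homogeneously. For $\omega$-categorical structures it can be taken of finite rank, and of rank $2$ when the automorphism group has no proper open subgroup of finite index. In the presence of symmetries we assume an equivariant form of amalgamation. For $\omega$-categorical structures and every $k$, we then show that the known obstruction to the existence of an action is the only one, and that the group can be taken finitely generated and virtually free. We determine all admissible $k$ for the generic hypertournaments, the generic anticlique-free oriented graphs and the rational Urysohn space, and we settle a conjecture of de la Nuez Gonz\'alez and Sullivan on intransitive structures.
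\end{abstract}

\maketitle

\section{Introduction}

An action $\M\curvearrowleft G$ of a group by automorphisms of a relational structure is \emph{sharply $k$-homogeneous} if every isomorphism between two substructures of size $k$ is induced by exactly one element of $G$. When $\M$ has no relations, this is sharp $k$-transitivity. By a \emph{strong \Fr structure} we mean a countably infinite ultrahomogeneous relational structure whose age has strong amalgamation. Our subject is the following question of Cameron \cite[p.~101]{Cam90}.

\begin{question}\label{q:cameron}
Given a strong \Fr structure $\M$ and $k\geq1$, does some group act sharply $k$-homogeneously on $\M$?
\end{question}

\subsection{Background: known actions}

The case $k=1$ was studied in \cite{Hen71,Cam00,JK04,Che15}, and Macpherson \cite{Mac96} treated $(\mathbb Q,<)$ for all $k$. The closest earlier work is that of de la Nuez Gonz\'alez and Sullivan \cite{NS25}. Their general results assume that $\M$ has a \emph{stationary weak independence relation} (SWIR) in the sense of Li \cite{Li21}, or a symmetric one (SIR) in the sense of Tent and Ziegler \cite{TZ13}. Such a relation amounts to a canonical choice of amalgams in the age of $\M$.

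Their main theorem on structures \cite[Theorem D]{NS25} gives sharply $k$-homogeneous actions of finitely generated virtually free groups in two general situations. In the first, $\M$ has a SWIR and rigid substructures of size $k$, and any finitely generated non-abelian free group will do. In the second, $\M$ has a SIR, and either $k=2$, or $k=3$ and $\M$ is transitive. By separate arguments they also treat the reducts of $(\mathbb Q,<)$, the random tournament for $k=3$, and the generic $k$-hypertournament for $3\leq k\leq5$.

\subsection{Background: an obstruction}

For a finite group $\Omega$ acting on a set, write $\NFr(\Omega)$ for the union of the non-free orbits. Following \cite{NS25}, a finite permutation group $\Theta$ is \emph{robust} if there is no $\Omega\leq\Theta$ for which $\NFr(\Omega)$ has a non-empty $\Omega$-invariant subset of size divisible by $|\Omega|$. The symmetric group of degree $k$ is robust exactly when $k\leq3$, and subgroups of robust groups are robust.

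\begin{fact}[{\cite[Theorem C]{NS25}}]\label{f:obstruction}
If an $\omega$-categorical relational \Fr structure admits a sharply $k$-homogeneous action, then $\Aut(A)$ is robust for each substructure $A$ of size $k$.
\end{fact}

\subsection{Main results}

In the rigid case, Question \ref{q:cameron} has a positive answer with no further hypothesis.

\begin{thmx}\label{t:rigid}
Let $k\geq1$, and let $\M$ be a strong \Fr structure whose substructures of size $k$ are rigid.
\begin{enumerate}
\item The free group of countably infinite rank acts sharply $k$-homogeneously on $\M$.
\item If $\M$ is $\omega$-categorical, then there is $n_0$ such that the free group of each finite rank $n\geq n_0$ acts sharply $k$-homogeneously on $\M$. If $\Aut(\M)$ has no proper open subgroup of finite index, one may take $n_0=2$.
\end{enumerate}
\end{thmx}

There is no uniform bound on $n_0$. Partition $(\mathbb Q,<)$ into dense classes indexed by $\mathbb F_2^d$, and add binary relations recording the difference of the indices of two points. A group acting sharply $k$-homogeneously on this structure maps onto $\mathbb F_2^d$.

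For non-rigid substructures we need a definition. Given a finite group $\Omega$, an \emph{$\Omega$-structure} is a structure whose finite substructures embed in $\M$, together with an action of $\Omega$ by automorphisms. A \emph{free extension} of an $\Omega$-structure $C$ is an $\Omega$-structure $C'\supseteq C$ with $\Omega$ acting freely on $C'\setminus C$.

\begin{defn}\label{d:ea}
Let $A\subseteq\M$ be finite and let $\Theta=\Aut(A)$. We say that $\M$ has \emph{equivariant amalgamation at $A$} if the following holds. Let $B$ be a finite free extension of the $\Theta$-structure $A$. Let $\Omega\leq\Theta$, let $C\subseteq B$ be $\Omega$-invariant with $\NFr(\Omega)\subseteq C$, and let $C'$ be a finite free extension of the $\Omega$-structure $C$. Then there are a finite free extension $B^+$ of the $\Theta$-structure $B$ and an $\Omega$-equivariant embedding $C'\to B^+$ over $C$ which sends $C'\setminus C$ outside $B$.
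\end{defn}

For rigid $A$, this is just strong amalgamation.

\begin{thmx}\label{t:main}
Let $k\geq1$, and let $\M$ be a strong \Fr structure with equivariant amalgamation at each substructure of size $k$.
\begin{enumerate}
\item If $\Aut(A)$ is robust for each substructure $A$ of size $k$, then $\M$ admits a sharply $k$-homogeneous action.
\item If $\M$ is $\omega$-categorical, then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\M$ admits a sharply $k$-homogeneous action;
\item $\M$ admits a sharply $k$-homogeneous action of a finitely generated non-abelian virtually free group;
\item $\Aut(A)$ is robust for each substructure $A$ of size $k$.
\end{enumerate}
\end{enumerate}
\end{thmx}

Recall that an \emph{$m$-hypertournament} is a set with an orientation of each $m$-subset, that is, an orbit of enumerations of that subset under the alternating group.

\begin{corx}\label{c:examples}\hfill
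\begin{enumerate}[label=(\Roman*)]
\item A strong \Fr structure with a SIR, transitive or not, admits a sharply $k$-homogeneous action for each $k\leq3$.
\item The rational Urysohn space admits a sharply $k$-homogeneous action if and only if $k\leq3$.
\item For $m\geq2$, the generic $m$-hypertournament admits a sharply $k$-homogeneous action if and only if one of the following holds:
\[
m\leq k\leq5;\qquad k=1;\qquad k=2\text{ and }m\not\equiv2\ (\mathrm{mod}\ 4);\qquad k=3\text{ and }m\equiv0,1\ (\mathrm{mod}\ 4).
\]
\item For $n\geq3$, the generic oriented graph with no anticlique of size $n$ admits a sharply $k$-homogeneous action if and only if $k=1$ or $(n,k)=(3,2)$.
\end{enumerate}
In each positive case where the structure is $\omega$-categorical, the group can be taken to be finitely generated, non-abelian and virtually free.
\end{corx}

Parts (II)--(IV) answer three questions from \cite[Section 13]{NS25}. It is also asked there whether some \Fr structure has no sharply $2$-homogeneous action. The generic $6$-hypertournament is one, so equivariant amalgamation cannot be omitted from Theorem \ref{t:main}.

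The same section conjectures that an intransitive strong \Fr structure with a SIR admits a sharply $3$-homogeneous action of a finitely generated non-abelian virtually free group. Part (I) proves this for $\omega$-categorical structures, and gives an action of some group in general. Without a finiteness assumption the conjecture is false. Take a set divided into infinitely many infinite parts, each named by a predicate. A sharply $3$-homogeneous group contains, for each part, an involution fixing a point of that part, and an involution fixes at most two points. So the group has infinitely many conjugacy classes of involutions, which is impossible if it is finitely generated and virtually free.

We do not answer Question \ref{q:cameron} in general when equivariant amalgamation fails. Nor do we recover the genericity results of \cite{NS25}, or their finite generation results beyond the $\omega$-categorical case.

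\subsection{Structure of the paper}

Section \ref{s:finite} constructs actions of finite groups, and Section \ref{s:partial} shows how to extend partial actions of graphs of such groups. The general scheme of free extensions and of joining $k$-sets by long arcs comes from \cite{NS25}; see also \cite{TZ16}. Using graphs of groups lets us do without the seed groups of \cite{NS25}.

The main difficulty is to construct the arcs with finitely many generators. In \cite{NS25} this is done by making finite sets independent, adapting a construction of Kaplan and Simon \cite{KS19}. Section \ref{s:pairs} finds a substitute for independence in every $\omega$-categorical setting. It draws on Lascar's strong types \cite{Las82}, the weak generic types of Newelski and Petrykowski \cite{NP06}, and Gaifman's iterated ultrapowers \cite{Gai67}. Section \ref{s:arcs} constructs the arcs. Theorems \ref{t:rigid} and \ref{t:main} are proved in Section \ref{s:main}, and Corollary \ref{c:examples} in Section \ref{s:examples}.

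\section{Notation and conventions}

We fix a strong \Fr structure $\M$ and $k\geq1$. Groups act on the right, and we identify substructures with their domains. A \emph{$k$-set} is a set of size $k$. An action is \emph{$k$-sharp} if only the identity fixes $k$ distinct points.

A \emph{partial isomorphism} of $\Omega$-structures is an $\Omega$-equivariant isomorphism between invariant subsets containing the respective sets $\NFr(\Omega)$. The notation $\phi\cup\{a\mapsto b\}$ means that we add all the pairs $(a\omega,b\omega)$, $\omega\in\Omega$.

\section{Generic actions of finite groups}\label{s:finite}

An $\Omega$-structure $U$ with $\NFr(\Omega)$ finite is \emph{generic} if it has the following property. For each finite invariant $C\supseteq\NFr(\Omega)$, each finite free extension $C'$ of $C$ embeds equivariantly in $U$ over $C$, with $C'\setminus C$ avoiding any given finite set. By a back-and-forth argument, each finite partial isomorphism of a countable generic $\Omega$-structure extends to an equivariant automorphism.

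\begin{lem}\label{l:generic}
Suppose that $\M$ has equivariant amalgamation at $A$, and let $\Theta=\Aut(A)$. Then the $\Theta$-structure $A$ has a countable free extension $U$ which is a generic $\Omega$-structure for every $\Omega\leq\Theta$. As a relational structure, $U$ is isomorphic to $\M$.
\end{lem}
\begin{proof}
Build $U$ as the union of a chain of finite free extensions of $A$. There are countably many embedding requirements, and each is met by applying Definition \ref{d:ea} to a sufficiently late term $B$ of the chain. Genericity for $\Omega=1$ is the extension property characterising $\M$.
\end{proof}

The next observation is essentially in \cite[Section 3]{NS25}.

\begin{lem}\label{l:robust}
Let a finite group $H$ act freely outside an invariant $k$-set $A$, and faithfully as a robust group on $A$. Then the action is $k$-sharp, and for each $\Omega\leq H$, every $\Omega$-invariant $k$-set $C$ contains $\NFr(\Omega)$.
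\end{lem}
\begin{proof}
The fixed points of a non-trivial element form a proper subset of $A$. Both $|C\cap\NFr(\Omega)|$ and $|\NFr(\Omega)|$ are congruent to $k$ modulo $|\Omega|$. So $|\Omega|$ divides $|\NFr(\Omega)\setminus C|$, and this set is empty by robustness.
\end{proof}

\section{Extending $k$-sharp partial actions}\label{s:partial}

\subsection{Partial actions of graphs of groups}

Consider a countable connected graph of finite groups, with vertex groups $H_v$ and edge groups $H_e$. We regard $H_e$ as a subgroup of the groups at both ends of $e$. A \emph{partial action} $\phi$ consists of:
\begin{itemize}
\item for each vertex $v$, an $H_v$-structure $U_v$ satisfying the conclusions of Lemma \ref{l:robust};
\item for each oriented edge $e$ from $v$ to $w$, a partial isomorphism $\phi_e$ of $H_e$-structures from $U_v$ to $U_w$, with $\phi_{\bar e}=\phi_e^{-1}$.
\end{itemize}

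A \emph{word} is a sequence $g_0e_1g_1\cdots e_ng_n$, where $e_1\cdots e_n$ is an edge path and the $g_i$ lie in the groups at its vertices. It defines a partial map by composition. A word is \emph{reduced} if it has no subword $eg\bar e$ with $g\in H_e$. A closed word is \emph{cyclically reduced} if $n\geq1$ and its square is reduced.

Two reduced words for the same element of the fundamental groupoid differ by sliding elements of edge groups across edges \cite[I.5.2]{Ser80}. Sliding does not change the partial map, and reduction can only extend it. So whenever a word is defined at a point, each equivalent reduced word is defined there and has the same value.

Two $k$-sets, each contained in some $U_v$, are \emph{linked} if a word carries one onto the other. The \emph{stabiliser} $\St(C)$ of a $k$-set $C\subseteq U_v$ is the subgroup of the fundamental group at $v$ represented by the closed words carrying $C$ onto itself. Linked sets have conjugate stabilisers. We call $\phi$ \emph{sharp} if no cyclically reduced word fixes a $k$-set pointwise. This property passes to unions of chains.

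\begin{lem}\label{l:stab}
Let $\phi$ be sharp and let $C$ be a $k$-set. Then $\St(C)$ acts faithfully on $C$, and $C$ is linked to a $k$-set $C'\subseteq U_w$ with $\St(C')\leq H_w$.
\end{lem}
\begin{proof}
Suppose that a non-trivial reduced closed word fixes some $k$-set pointwise, and choose one with fewest edges. It has an edge, since the vertex groups are $k$-sharp, and it is not cyclically reduced. Conjugating it by its initial segment $g_0e_1$ and reducing gives a shorter example. This contradiction proves faithfulness.

Hence $\St(C)$ is finite, and fixes a vertex of the Bass--Serre tree. Let $\tilde w$ be the fixed vertex nearest to the base vertex $\tilde v$. If $\tilde w=\tilde v$, we are done. Otherwise some $g\in\St(C)$ moves the last edge of the geodesic from $\tilde v$ to $\tilde w$. A reduced word for $g$ then begins with a word $\beta$ representing this geodesic. So $\beta$ is defined on $C$, and we take $C'=C\beta$.
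\end{proof}

\subsection{Free extensions}

The \emph{orbit graph} $P$ of $\phi$ has the $H_v$-orbits on the sets $U_v$ as vertices, and the $H_e$-orbits of pairs in the maps $\phi_e$ as edges. A word applied to a point traces a path in $P$. If the word is reduced, this path does not backtrack at a free orbit: backtracking at a point $x$ would give a subword $eg\bar e$ with $xg\in xH_e$, whence $g\in H_e$. A component of $P$ is \emph{free} if it is a tree of free orbits.

\begin{lem}\label{l:free}
Let $\phi$ be sharp. Suppose that $\phi_e\cup\{a\mapsto b\}$ is a partial isomorphism, where $b$ lies in a free component of $P$ not containing $a$. Then the resulting partial action is sharp.
\end{lem}
\begin{proof}
We have attached a tree of free orbits by one edge. A closed path using this edge must backtrack, read cyclically, at a vertex of the tree. So no cyclically reduced word fixing a point uses the new edge.
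\end{proof}

\subsection{Joining two $k$-sets}

\begin{lem}\label{l:join}
Let $\phi$ be sharp, and let $C\subseteq U_v$ and $D$ be $k$-sets which are not linked in $\phi$, with $\St(C)=\Omega\leq H_v$. Let $\psi$ extend $\phi$, and let $W$ be a non-empty product of edges with group $\Omega$ which carries $C$ onto $D$ in $\psi$. Assume the following. After sliding and cyclic permutation, each cyclically reduced word which fixes a $k$-set pointwise in $\psi$ can be cut into subwords of three kinds:
\begin{itemize}
\item $W$, applied to $C$;
\item $W^{-1}$, applied to $D$;
\item subwords which are already defined in $\phi$ on the $k$-set to which they are applied.
\end{itemize}
Then $\psi$ is sharp.
\end{lem}
\begin{proof}
Take such a word. As $\phi$ is sharp, $W$ or $W^{-1}$ occurs. As $C$ and $D$ are not linked in $\phi$, the occurrences of $W$ and $W^{-1}$ alternate cyclically. So there is a cyclic subword $W^{-1}\beta W$, where $\beta$ carries $C$ onto itself in $\phi$. The word $\beta$ is reduced and represents an element of $\Omega$, so it is an element of $\Omega$. But then $W^{-1}\beta W$ is not reduced.
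\end{proof}

\begin{cor}\label{c:edge}
Let $\phi$ be sharp. Let $D\subseteq U_w$ be an $H_w$-invariant $k$-set on which $H_w$ induces $\Aut(D)$, and let $C\cong D$ be a $k$-set not linked to $D$. Then we can link $C$ to $D$, preserving sharpness, by adding one new edge with a finite map.
\end{cor}
\begin{proof}
By Lemma \ref{l:stab} we may assume $\St(C)=\Omega\leq H_v$. An isomorphism $f:C\to D$ induces an embedding $\Omega\to\Aut(D)\cong H_w$ for which $f$ is equivariant. By the conclusions of Lemma \ref{l:robust}, $f$ is a partial isomorphism of $\Omega$-structures. Add an edge $e$ with group $\Omega$ and map $f$. The only $k$-set in its domain is $C$, so Lemma \ref{l:join} applies with $W=e$.
\end{proof}

\section{Close pairs and recurrent pairs}\label{s:pairs}

In this section and the next, $\M$ is $\omega$-categorical and $N$ is a countable generic $\Omega$-structure. Let $F=\NFr(\Omega)$, and let $\Lambda$ be the group of equivariant automorphisms of $N$ fixing $F$ pointwise. Then $\Lambda$ has finitely many orbits on each $N^r$. We give $N$ the language with one relation for each of these orbits, so that $N$ is $\omega$-categorical and types are $\Lambda$-orbits. We write $\equiv_B$ for equality of types over $B$.

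A \emph{tuple} is a finite sequence of points from distinct free orbits. A \emph{base} is a finite invariant set containing $F$; when we speak of its type, we enumerate it by a tuple of representatives of its free orbits. Tuples or bases are \emph{disjoint} if they meet no common free orbit. By genericity, a tuple disjoint from a base $B$ has infinitely many pairwise disjoint conjugates over $B$.

\subsection{Close pairs}

\begin{defn}
A pair of tuples $(\bar c,\bar d)$ is \emph{close over $B$} if there is an infinite sequence $(\bar c_i)$ of pairwise disjoint tuples with $(\bar c_i,\bar c_j)\equiv_B(\bar c,\bar d)$ for all $i<j$. We write $\sim$ for the equivalence relation generated by closeness over $F$.
\end{defn}

The members of a pair close over $B$ are disjoint from each other and from $B$. Closeness passes to smaller bases. By K\H{o}nig's lemma and homogeneity, it suffices to have arbitrarily long finite sequences in the definition. The next lemma adapts standard arguments about Lascar strong types.

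\begin{lem}\label{l:close}\hfill
\begin{enumerate}
\item If $(\bar c,\bar d)$ is close over $B$ and $B'\supseteq B$ is a base, then some pair with the same type over $B$ is close over $B'$.
\item The relation $\sim$ has finitely many classes of tuples of each length. If $\Lambda$ has no proper open subgroup of finite index, then $\sim$ coincides with $\equiv$.
\item For each base $B$ and each $r$ there is a base $D\supseteq B$ with the following property. If $\bar c\equiv_D\bar d$ have length at most $r$ and are disjoint from $D$, then there is $\bar e$ in $D\setminus B$ such that $(\bar e,\bar c)$ and $(\bar e,\bar d)$ are close over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Apply Ramsey's theorem to the types of the pairs $(\bar c_i,\bar c_j)$ over $B'$.

(ii) Apply Ramsey's theorem to pairwise disjoint conjugates of a tuple $\bar a$, and translate the resulting sequence so that it begins with $\bar a$. This shows that the class of $\bar a$ contains tuples disjoint from any given base. Infinitely many classes would therefore give an infinite sequence of pairwise disjoint, pairwise inequivalent tuples, contradicting Ramsey's theorem. Finally, $\sim$ refines $\equiv$, and the stabiliser in $\Lambda$ of each class is open of finite index.

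(iii) There are finitely many types over $B$ of pairs of tuples of length at most $r$. So there is $m$ such that sequences of length $m$ already witness closeness over $B$ for these pairs. Take bases $B=B_0\subseteq\dots\subseteq B_j=D$, where $B_{i+1}$ realises all types over $B_i$ of length at most $r$. Given $\bar c$ and $\bar d$, choose $\bar e_i$ in $B_{i+1}$ with $\bar e_i\equiv_{B_i}\bar c$. These tuples are pairwise disjoint, and for $i<i'$ we have
\[
(\bar e_i,\bar e_{i'})\equiv_B(\bar e_i,\bar c)\equiv_B(\bar e_i,\bar d).
\]
If $j$ was chosen large enough, this type is the same for $m$ values of $i$. Take $\bar e=\bar e_i$ for one of them.
\end{proof}

\subsection{Recurrent pairs}

The group $\Lambda$ acts on the compact space of complete types over $N$ in a given finite set of variables. A \emph{minimal subflow} is a minimal non-empty closed invariant subset.

\begin{defn}
A pair of enumerated bases $(D,D')$ is \emph{recurrent} if $D\equiv D'$ and $\tp(D'/D)$ extends to a type over $N$ lying in a minimal subflow.
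\end{defn}

This depends only on the type of $(D,D')$. The following lemma replaces independence. Its point is that the number of steps does not depend on $D$.

\begin{lem}\label{l:five}
Let $(D,D')$ be recurrent. Then $D$ and $D'$ are disjoint. If $(\bar a,\bar b)$ is close over $F$ and disjoint from $D\cup D'$, then there are tuples $\bar a=\bar a_0,\dots,\bar a_5=\bar b$, all disjoint from $D\cup D'$, such that any two consecutive ones have the same type over $D$ or over $D'$.
\end{lem}
\begin{proof}
Let $p$ extend $\tp(D'/D)$ and lie in a minimal subflow $Z$. The set $O$ of types in $Z$ extending $\tp(D'/D)$ is non-empty and open, so $Z=Of_1\cup\dots\cup Of_s$ for some $f_i\in\Lambda$. Put $D_i=Df_i$. If $D$ and $D'$ shared a free orbit, every translate of $p$ would place a certain variable in the finite set $\bigcup D_i$. This is impossible, as points outside $F$ have infinite $\Lambda$-orbits.

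For each $g\in\Lambda$ we have $pg\in Of_i$ for some $i$. Realising $pg$ over $Dg\cup D_i$, we obtain:
\begin{equation}\label{e:cover}
\text{for each }E\equiv D\text{ there are }i\text{ and }Y\text{ with }(E,Y)\equiv(D_i,Y)\equiv(D,D').
\end{equation}
This remains true if we translate all the $D_i$ by one element of $\Lambda$. A sequence witnessing the closeness of $(\bar a,\bar b)$ has two terms which are disjoint from $\bigcup D_i$ and have the same type over it. So after such a translation we may assume that $\bar a$ and $\bar b$ have these two properties.

Apply \eqref{e:cover} with $E=D$. The base $Y$ is disjoint from $D\cup D_i$, so by moving it over $D\cup D_i$ we may assume that it is disjoint from $\bar a$ and $\bar b$. Choose $\alpha\in\Lambda$ fixing $D$ pointwise with $Y\alpha=D'$. Then $(D_i\alpha,D')\equiv(D,D')$, so there is $\beta\in\Lambda$ fixing $D'$ pointwise with $D_i\alpha\beta=D$. Now
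\[
\bar a\equiv_D\bar a\alpha\equiv_{D'}\bar a\alpha\beta\equiv_D\bar b\alpha\beta\equiv_{D'}\bar b\alpha\equiv_D\bar b,
\]
where the middle step comes from $\bar a\equiv_{D_i}\bar b$. All these tuples are disjoint from $D\cup D'$, because $\bar a$ and $\bar b$ are disjoint from $D\cup Y\cup D_i$.
\end{proof}

\subsection{Iterated ultrapowers}

Let $\U$ be an ultrafilter on a set $I$. We consider functions and properties of $\xi\in I^{\mathbb Z}$ which depend on finitely many coordinates. A property depending on $\xi_a,\dots,\xi_b$ holds \emph{almost everywhere} if
\[
\text{for $\U$-most }\xi_a,\ \text{for $\U$-most }\xi_{a+1},\ \dots,\ \text{for $\U$-most }\xi_b,\ \text{it holds.}
\]
The functions into $N$, modulo equality almost everywhere, form an elementary extension $N^*$ of $N$, and \L o\'s's theorem holds. Raising the index of each coordinate by $1$ defines an automorphism $\sigma$ of $N^*$ which fixes $N$ pointwise.

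We use the existence of minimal idempotent ultrafilters in the following form.

\begin{fact}[{Ellis; see \cite[Chapters 2 and 19]{HS12}}]\label{f:ellis}
There is an ultrafilter $\U$ on $\Lambda$ such that:
\begin{enumerate}
\item $X\in\U$ if and only if, for $\U$-most $g'$, for $\U$-most $g$, we have $gg'\in X$;
\item for each point $q$ of a compact Hausdorff right $\Lambda$-space, $\lim_{g\to\U}qg$ lies in a minimal subflow.
\end{enumerate}
\end{fact}

\begin{prop}\label{p:h}
There is $h\in\Lambda$ such that, for each base $D$ and all large $n$, the pair $(D,Dh^n)$ is recurrent and its type does not depend on $n$.
\end{prop}
\begin{proof}
Form $N^*$ using the ultrafilter of Fact \ref{f:ellis}. Each coordinate $\xi_i\in\Lambda$ acts as an automorphism of $N^*$, and $\xi_i\sigma=\sigma\xi_{i+1}$. Put $h=\sigma\xi_0$, so that $h^n=\sigma^n\xi_{n-1}\cdots\xi_0$.

Let $D\subseteq N^*$ be a base depending on coordinates in $[-m,m]$, and let $n\geq2m+2$. Put
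\[
D_1=D(\xi_m\cdots\xi_0)^{-1},\qquad D_2=D\xi_{-1}\cdots\xi_{-m},\qquad\gamma=\xi_{n-m-1}\cdots\xi_{m+1}.
\]
Then $(D,Dh^n)\equiv(D_1,D_2\sigma^n\gamma)$. Here $D_1$, $\gamma$ and $D_2\sigma^n$ depend on three disjoint blocks of coordinates, in this order, so we can compute the type as three nested limits. Let $q=\tp(D_2/N)$. For fixed values of $D_1$ and $\gamma$, the innermost limit is the restriction of $q\gamma$ to $D_1$. By Fact \ref{f:ellis}(i), the middle limit is the restriction to $D_1$ of $p=\lim_{g\to\U}qg$. This does not depend on $n$, and $p$ lies in a minimal subflow. There are finitely many types of the relevant length, so the outer limit is attained at some value of $D_1$. Hence $(D,Dh^n)$ has the type of a recurrent pair.

Finally, restrict $h$ to a countable elementary substructure of $N^*$ closed under $h^{\pm1}$. By $\omega$-categoricity this substructure is isomorphic to $N$.
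\end{proof}

\section{Constructing arcs}\label{s:arcs}

\subsection{The initial maps}

Fix $h$ as in Proposition \ref{p:h} and an increasing sequence of bases $B_n$ with union $N$. Let $D_n\supseteq B_n$ be given by Lemma \ref{l:close}(iii) with $r=n$.

\begin{lem}\label{l:u}
For each $n$ there is a finite partial isomorphism $u_n$ of $N$, fixing $F$ pointwise, such that:
\begin{enumerate}
\item $\dom u_n$, $\im u_n$ and $B_n$ are pairwise disjoint;
\item for each pair $(\bar c,\bar d)$ of tuples of length at most $n$ which is close over $B_n$, there are $n$ pairwise disjoint tuples $\bar x$ in $\dom u_n$ with $(\bar x,\bar xu_n)\equiv_{B_n}(\bar c,\bar d)$;
\item if $\bar e$ enumerates $\dom u_n$, then $\bar eh^l\equiv_{B_n}\bar eu_nh^l$ for all large $l$.
\end{enumerate}
\end{lem}
\begin{proof}
List the finitely many types in (ii), each $n$ times, and choose a witnessing sequence for each entry of the list. Pass to subsequences so that all terms of all the sequences are pairwise disjoint. Let $\bar e_i$ be the concatenation of their $i$th terms. The type $\tp(\bar e_ih^l/B_n)$ is eventually constant in $l$, and there are $i<j$ for which the eventual values agree. Let $u_n$ send $\bar e_i$ to $\bar e_j$.
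\end{proof}

Choose $l_n\geq n$ so large that, with $g_n=h^{l_n}$, the pair $(D_n,D_ng_n)$ is recurrent and $B_ng_n$ is disjoint from $B_n\cup\dom u_n\cup\im u_n$. This is possible by Proposition \ref{p:h} and Lemma \ref{l:five}. Let $\bar e$ enumerate $\dom u_n$, and put $\bar e'=\bar eu_n$. For fixed $n$ and all large $n'$ we have
\[
(B_n,\bar eg_{n'})\equiv(B_n,\bar e'g_{n'})\equiv(B_n,\bar e'h^{l_{n'}-l_n})\equiv(B_ng_n,\bar e'g_{n'}).
\]
So $g_n|_{B_n}\cup\{\bar eg_{n'}\mapsto\bar e'g_{n'}\}$ is a partial isomorphism.

From now on, $N^*$ is formed from a non-principal ultrafilter on $\mathbb N$. An \emph{internal} set or map is a function of finitely many coordinates whose values are sets or maps in $N$. It determines a set or map in $N^*$. Statements about internal objects, including equality of types and closeness over an internal base, are meant to hold almost everywhere. We write $B_{[i]}$ for the internal base $\xi\mapsto B_{\xi_i}$, and similarly $D_{[i]}$, $u_{[i]}$ and $g_{[i]}$. By the previous paragraph,
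\[
t_0=g_{[0]}|_{B_{[0]}}\cup\{eg_{[1]}\mapsto eu_{[0]}g_{[1]}:e\in\dom u_{[0]}\}
\]
is an internal finite partial isomorphism.

We shall use a standard property of ultrapowers: an internal set which, for each $n$, has at least $n$ elements almost everywhere is uncountable in $N^*$. By genericity of $N$, it follows that:
\begin{itemize}
\item[$(*)$] An internal finite partial isomorphism can be extended to a point outside its domain in uncountably many ways. In particular, finitely many points outside an internal base can be moved off any countable set without changing their type over that base.
\end{itemize}

\subsection{A forest}

Let $N_{\leq i}$ consist of the elements of $N^*$ represented by functions of the coordinates $\leq i$, and define $N_{\geq i}$ similarly. We have $N_{\leq i}\cap N_{\geq i+1}=N$, as one sees by fixing typical values of the coordinates $\leq i$. So each $x\notin N$ has a \emph{level}, the least $i$ with $x\in N_{\leq i}$, and $\sigma$ raises levels by $1$.

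An internal finite set depending on coordinates $\leq i$ is contained in $N_{\leq i}$, and also in $B_{[j]}$ for each $j>i$. Moreover $N_{\leq j-1}\subseteq B_{[j]}$. Consequently all points outside $F$ of the pairwise disjoint sets $B_{[0]}g_{[0]}$, $\dom u_{[0]}$ and $\im u_{[0]}$ have level $0$.

Consider the graph on the free $\Omega$-orbits of $N^*$ whose edges are given by $\sigma$ and $t_0$. Its components are countable. Discard the countably many components which meet $N$, and call the remaining graph $T$. Let $U$ be the union of $F$ and the vertices of $T$. Then $U$ is invariant under $\sigma$ and $t_0^{\pm1}$, and $N^*\setminus U$ is countable.

\begin{lem}\label{l:forest}
The graph $T$ is a forest. For each $i$, each component of $T$ contains at most one orbit from $\dom u_{[i]}$.
\end{lem}
\begin{proof}
The $\sigma$-edges divide $T$ into bi-infinite lines, each containing one orbit of each level. Contract these lines. The first part of $t_0$ gives an edge from the line of each $y\in B_{[0]}$, the \emph{parent}, to the line of $yg_{[0]}$. Since $yg_{[0]}$ has level $0$, each line has at most one such incoming edge. So a cycle of these edges would be a directed cycle.

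Suppose that there is such a cycle, and let $x\in B_{[0]}g_{[0]}$ lie on one of its lines. The next edge starts at $x\sigma^{-a}$ for some $a\geq1$, and ends at $x\sigma^{-a}g_{[0]}=xg_{[a]}\sigma^{-a}$. Going round the cycle, we find $1\leq a_1<\dots<a_s$ and $\omega\in\Omega$ with $x\omega=xg_{[a_1]}\cdots g_{[a_s]}\sigma^{-a_s}$. Thus
\[
x=x\omega\sigma^{a_s}g_{[a_s]}^{-1}\cdots g_{[a_1]}^{-1}.
\]
If $x\in N_{\geq b}$ with $b\leq0$, this equation gives $x\in N_{\geq b+1}$. So $x\in N_{\geq1}\cap N_{\leq0}=N$, a contradiction.

These edges therefore form a forest, in which each tree has at most one line without a parent. For $e\in\dom u_{[0]}\setminus F$, the lines of $e$ and $eu_{[0]}$ have no parent. The second part of $t_0$ joins a child of the first to a child of the second. So the edges of this second kind match distinct trees in disjoint pairs. Both claims follow, the second for general $i$ by applying a power of $\sigma$.
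\end{proof}

\subsection{Chains and arcs}

The relation $\sim$ depends only on the type of a pair, so it is defined on $N^*$.

\begin{lem}\label{l:chain}
Let $\bar a\sim\bar b$ be tuples in $U$. Then there is a finite sequence of tuples in $U$ from $\bar a$ to $\bar b$ in which each consecutive pair, taken in a suitable order and translated by a power of $\sigma$, is close over $B_{[0]}$ or over $B_{[0]}g_{[0]}$.
\end{lem}
\begin{proof}
There is a sequence from $\bar a$ to $\bar b$ in $N^*$ whose consecutive pairs are, in some order, close over $F$. By $(*)$ we may take it in $U$. So we may assume that $(\bar a,\bar b)$ is close over $F$. After applying a power of $\sigma$, all its entries have positive level, so it is disjoint from $D_{[0]}\cup D_{[0]}g_{[0]}$.

Now apply Lemma \ref{l:five} almost everywhere. Subdivide each of the five steps using Lemma \ref{l:close}(iii) or its translate by $g_{[0]}$. This gives ten steps of the required kind, with all tuples disjoint from $B_{[0]}\cup B_{[0]}g_{[0]}$. By $(*)$ we can move these tuples into $U$ without changing their joint type over this base together with $\bar a$ and $\bar b$.
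\end{proof}

An \emph{admissible} map is an internal finite partial isomorphism of the form $t_0\cup\{a_1\mapsto b_1,\dots,a_s\mapsto b_s\}$, with all $a_i,b_i\in U$. For $m\geq1$, define a word in the letters $\sigma$ and $t$ by
\[
W_m=t\cdot\sigma^{-m-1}\,t\,\sigma\,t\,\sigma^{-1}\,t^{-1}\,\sigma^{m+1}\cdot t^{-1}.
\]
It is reduced, and $W_m\neq W_m^{-1}$.

\begin{lem}\label{l:arc}
Let $t$ be admissible, and let $(\bar c,\bar d)$ be a pair in $U$ which is close over $\dom t$. For all large $m$ there is a tuple $\bar x$ in $U$ such that
\[
t'=t\cup\{\bar c\mapsto\bar x,\ \bar d\mapsto\bar xu_{[m]}\}
\]
is admissible. The entries of $\bar x$ lie in distinct components of $T$, which can be chosen outside any given finite set of components. With $t'$ in place of $t$, the word $W_m$ carries $\bar c$ to $\bar d$, and all its letters but the first and last are read in $T$.
\end{lem}
\begin{proof}
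Take $m$ so large that $\im t\subseteq B_{[m]}$, and argue almost everywhere. Extend $t$ to an element of $\Lambda$. The image of $(\bar c,\bar d)$ is close over $\im t$. By Lemmas \ref{l:close}(i) and \ref{l:u}, its type over $\im t$ is realised by $(\bar x,\bar xu_{[m]})$ for $\xi_m$ pairwise disjoint tuples $\bar x$ in $\dom u_{[m]}$. For each of these, $t'$ is a partial isomorphism.

So there are uncountably many pairwise disjoint choices of $\bar x$ in $N^*$. All but countably many lie in $U$ and avoid the given components. Their entries lie in distinct components by Lemma \ref{l:forest}.

Finally, $t_0$ agrees with $g_{[0]}$ on $N_{\leq-1}$. So $\sigma^{-1}t_0\sigma$ agrees with $g_{[1]}$ on $N_{\leq0}$, and $(\sigma^{-1}t_0\sigma)\,t_0\,(\sigma^{-1}t_0\sigma)^{-1}$ extends $u_{[0]}$. Conjugating by $\sigma^m$, we see that the middle part of $W_m$, read with $t_0$, extends $u_{[m]}$.
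\end{proof}

\section{The main theorems for sharply $k$-homogeneous actions}\label{s:main}

Assume that $\M$ has equivariant amalgamation at each substructure of size $k$, and that the automorphism groups of these substructures are robust. This includes the situation of Theorem \ref{t:rigid}.

\subsection{The general case}

For each isomorphism type of substructure $A$ of size $k$, take a vertex $v$ with $H_v=\Aut(A)$ and with $U_v$ given by Lemma \ref{l:generic}. Call $A\subseteq U_v$ the \emph{reference set} of its type. In the situation of Theorem \ref{t:rigid}, take instead a single vertex with $H_v=1$ and $U_v=\M$, and choose all the reference sets in it. We call these vertices \emph{ordinary}. Fix an ordinary vertex $v_0$, and join it to each of the others by an edge with trivial group and empty map. This is a sharp partial action.

We extend it in countably many steps, each of which adds finitely many pairs and preserves sharpness. A point is \emph{in play} if its component in the current orbit graph contains a point at an ordinary vertex. At each stage countably many points are in play. So by the usual bookkeeping, we can complete all tasks of the following two kinds provided that we can complete any single one.
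\begin{enumerate}[label=(T\arabic*)]
\item Given a point in play and an edge $e$ starting at its vertex, define $\phi_e$ at that point.
\item Given a $k$-set in $U_{v_0}$, link it to the reference set of its type.
\end{enumerate}

Suppose that all tasks have been completed. By (T1), the fundamental group $G$ at $v_0$ acts by automorphisms on $U_{v_0}\cong\M$. The action is $k$-sharp by Lemma \ref{l:stab}. By (T2), any two isomorphic $k$-sets in $U_{v_0}$ are linked to the same reference set, and every automorphism of the latter is induced by its vertex group. So the action is sharply $k$-homogeneous.

\begin{proof}[Proof of Theorems \ref{t:rigid}(i) and \ref{t:main}(i)]
At each stage, all but finitely many orbits in each $U_w$ are free and isolated in the orbit graph. So (T1) can be done by genericity and Lemma \ref{l:free}. Task (T2) can be done by Corollary \ref{c:edge}. In the rigid case all vertex groups are trivial, so $G$ is free. Adding infinitely many loops with empty maps at the outset makes its rank infinite.
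\end{proof}

\subsection{The $\omega$-categorical case}

Now let $\M$ be $\omega$-categorical, so that there are finitely many ordinary vertices. For each ordinary $v$ and each $\Omega\leq H_v$ such that $F=\NFr(\Omega)$ has fewer than $k$ points, apply Section \ref{s:arcs} to the $\Omega$-structure $N=U_v$. Add to the graph of groups:
\begin{itemize}
\item an \emph{auxiliary} vertex $(v,\Omega)$ with group $\Omega$ and structure $U$;
\item two loops $\sigma$ and $t$ at this vertex, with group $\Omega$ and with the maps $\sigma$ and $t_0$ restricted to $U$;
\item an edge from $v$ to $(v,\Omega)$ with group $\Omega$ and map $\id_F$.
\end{itemize}
Like $N$, the set $U$ consists of $F$ and infinitely many free orbits, so it satisfies the conclusions of Lemma \ref{l:robust}. No $k$-set can cross an edge other than a loop, so the partial action is sharp by Lemma \ref{l:forest}.

We shall keep the map on each loop $t$ admissible, and the maps on all edges other than the loops $\sigma$ and $t$ finite. At each stage, all but finitely many components of each forest $T$ are then free components of the orbit graph. So (T1) can still be done by Lemma \ref{l:free}. For the loops $t$ we use $(*)$. For finite maps into $U$ we use that $N$ is generic for each subgroup of $\Omega$, which likewise gives uncountably many choices in $N^*$.

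\begin{lem}\label{l:link}
At a stage of the construction, let $C=F\cup\bar c\,\Omega$ and $D=F\cup\bar d\,\Omega$ be $k$-sets at the vertex $(v,\Omega)$ which are not linked. Suppose that $(\bar c,\bar d)$ is close over $\dom t$, and that one of $C,D$ has stabiliser $\Omega$. Then we can link $C$ to $D$, preserving sharpness, by an admissible extension of $t$.
\end{lem}
\begin{proof}
The orbit graph $P$ is obtained from a forest of free orbits by adding finitely many vertices and edges. So it has a finite subgraph $P_0$, containing the orbits in $C\cup D$, such that the rest of $P$ consists of trees of free orbits, each attached to $P_0$ by at most one edge.

Apply Lemma \ref{l:arc} with $m$ greater than the number of vertices of $P_0$, choosing $\bar x$ in free components of $P$ which do not meet $P_0$. Put $W=W_m$. For each entry $c_i$ of $\bar c$ we obtain an \emph{arc} labelled $W$ from $c_i\Omega$ to $d_i\Omega$, whose first and last edges are the only new ones. The interiors of the arcs are simple paths, disjoint from each other and from $P_0$. Let $Q$ be the union of $P_0$ and the arcs. The rest of the new orbit graph again consists of trees of free orbits, each attached by at most one edge. So the closed paths traced by cyclically reduced words lie in $Q$.

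We claim that a path in $Q$ labelled $W$, passing through free orbits at $(v,\Omega)$, is an arc read forwards. The $\sigma$-edges between these orbits form no cycles, and the arcs begin and end with $t$-edges. By the choice of $m$, the block $\sigma^{-m-1}$ must therefore be read along one of the two long $\sigma$-blocks of some arc. Interior vertices of arcs have degree two in $Q$, so the path runs along that arc from one end to the other. Since $W\neq W^{-1}$, it runs forwards. This proves the claim.

Now let a cyclically reduced word fix a $k$-set pointwise, and suppose that one of the $k$ points crosses a new edge. That point traverses a whole arc. After sliding elements of $\Omega$, the corresponding subword is $W$ or $W^{-1}$; say it is $W$. While it is being read, each of the $k$ points either stays in $F$ or, by the claim, traverses an arc forwards. So all $k$ points start in $C$, and $W$ is being applied to $C$. In the same way, $W^{-1}$ is applied to $D$.

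These subwords cannot overlap, because $|F|<k$ and a point outside $F$ cannot traverse two arcs at overlapping times. Outside these subwords no new edge is used. So Lemma \ref{l:join} applies, if necessary with $(D,C,W^{-1})$ in place of $(C,D,W)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:rigid}(ii) and \ref{t:main}(ii)]
By Fact \ref{f:obstruction}, it remains to do (T2) using a finite graph of groups.

Let $v$ be ordinary, let $\Omega\leq H_v$ and let $F=\NFr(\Omega)$. Each $\Omega$-invariant $k$-set in $U_v$ contains $F$. Call two such sets \emph{similar} if they are equal, or have the form $F\cup\bar c\,\Omega$ and $F\cup\bar d\,\Omega$ with $\bar c\sim\bar d$. By Lemma \ref{l:close}(ii), there is a finite list of such sets containing one similar to any given one. Using Corollary \ref{c:edge}, add finitely many edges so that each listed set, for each $v$ and $\Omega$, is linked to its reference set. We add no further edges during the construction.

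We show that any $k$-set $C$ can be linked to its reference set at any later stage. We use downward induction on $|\St(C)|$, which is at most $k!$. Thus we may assume that $\St(C)$ never grows during the steps below. By Lemma \ref{l:stab} we may assume $\St(C)=\Omega\leq H_v$. If $v$ is auxiliary, we use steps of kind (T1) to carry $C$ to the corresponding ordinary vertex. So assume that $v$ is ordinary. Note that every $\Omega$-invariant $k$-set linked to $C$ has stabiliser exactly $\Omega$.

Let $D$ be a listed set similar to $C$. If $C=D$, we are done. Otherwise $|F|<k$, and steps of kind (T1) carry both sets to $(v,\Omega)$. Their images are given by $\sim$-equivalent tuples, since partial isomorphisms over $F$ preserve types. Lemma \ref{l:chain} gives a sequence of tuples, and hence of $\Omega$-invariant $k$-sets $C_0,\dots,C_s$, with $C_0$ linked to $C$ and $C_s$ linked to $D$.

Suppose that $C_i$ is already linked to $C$. After applying a power of $\sigma$, the sets $C_i$ and $C_{i+1}$ are given, in some order, by a pair close over $B_{[0]}$ or over $B_{[0]}g_{[0]}$. In the second case, extend $t$ by steps of kind (T1) so that its image contains the pair, and apply $t^{-1}$. Since $t$ extends $g_{[0]}|_{B_{[0]}}$, the result is close over $B_{[0]}$. In either case, applying $\sigma^n$ for large $n$ now gives a pair close over $B_{[n]}\supseteq\dom t$. If the two sets are not yet linked, Lemma \ref{l:link} links them. After $s$ repetitions, $C$ is linked to $D$, and hence to its reference set.

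The group $G$ is the fundamental group of a finite graph of finite groups, so it is finitely generated and virtually free \cite{KPS73}. The two loops at $(v_0,1)$ generate a non-abelian free subgroup. This proves Theorem \ref{t:main}(ii).

In the rigid case there is one ordinary vertex and one auxiliary vertex, and all groups are trivial. So $G$ is free of rank $2+j$, where $j$ is the number of edges added by Corollary \ref{c:edge}. Adding loops with empty maps before the construction gives any larger rank. If $\Aut(\M)$ has no proper open subgroup of finite index, then isomorphic $k$-sets are similar by Lemma \ref{l:close}(ii). We may then take the reference sets as our list, so $j=0$.
\end{proof}

\section{Actions on particular structures}\label{s:examples}

We now prove Corollary \ref{c:examples}. In the notation of Definition \ref{d:ea}, let $B_1$ be the union of $B$ and $C'$, taken to intersect in $C$, and consider the $\Theta$-set
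\[
B^+=B\sqcup\big((C'\setminus C)\times_\Omega\Theta\big).
\]
The action on $B^+\setminus B$ is free. The set $B^+$ is the union of translates $B_1\theta$, one for each coset $\Omega\theta$, and any two of these meet in $B$. To verify equivariant amalgamation, it suffices to make $B^+$ a $\Theta$-structure extending both $B$ and $C'$.

\subsection{Structures with a SIR}

We follow the construction of neat extensions in \cite[Section 11.1]{NS25}. It is shown there that, for a strong \Fr structure with a SIR, finitely many finite extensions of a common substructure have a mutually independent amalgam with the following properties. The factors meet only in the common substructure, and any bijection which preserves that substructure and permutes the factors by isomorphisms is an automorphism.

Give $B_1$ the structure of the independent amalgam of $B$ and $C'$ over $C$; this is $\Omega$-invariant. Transport it to each $B_1\theta$, and amalgamate these independently over $B$. The result is $\Theta$-invariant. All permutation groups of degree at most $3$ are robust, so Theorem \ref{t:main} gives (I).

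\subsection{The rational Urysohn space}

The same construction works with the shortest-path amalgam of metric spaces. If $C$ is empty, we put all distances between $B$ and $C'$ equal to one large rational number. So Theorem \ref{t:main}(i) gives actions for $k\leq3$.

For $k\geq4$ we adapt the argument behind Fact \ref{f:obstruction}. Suppose that $G$ acts sharply $k$-homogeneously. Take a $k$-set $A$ containing distinct points $a,a',p,q$, with $d(a,a')=2$ and all other non-zero distances in $A$ equal to $1$. Let $\iota\in G$ be the involution which induces the transposition $(a\;a')$ on $A$.

There is an infinite set $Y$ of points at distance $1/2$ from $a$ and $p$, and at distance $3/2$ from the rest of $A$. For $y\in Y$, the triangle inequality gives
\[
1=d(y,a')-d(y\iota,a')\leq d(y,y\iota)\leq d(y,p)+d(p,y\iota)=1.
\]
Fix $y_0\in Y$. For each $y\in Y$ there is therefore $g_y\in G$ which fixes $A\setminus\{p,q\}$ pointwise and sends $(y_0,y_0\iota)$ to $(y,y\iota)$. By $k$-sharpness $g_y$ commutes with $\iota$, so it permutes the finitely many fixed points of $\iota$. Hence there are $y\neq y'$ such that $g_y$ and $g_{y'}$ agree on $p$ and $q$. They then agree on $A$, which contradicts $k$-sharpness. This proves (II).

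\subsection{Hypertournaments}

Let $\M$ be the generic $m$-hypertournament, let $A\subseteq\M$ have size $k$, and let $\Theta=\Aut(A)$. Let $X$ be the union of $A$ and infinitely many free $\Theta$-orbits. Consider the condition:
\begin{itemize}
\item[$(\dagger)$] no element of $\Theta$ induces an odd permutation on an invariant $m$-subset of $X$.
\end{itemize}
This is necessary for a sharply $k$-homogeneous action, since the stabiliser of $A$ in such an action has only finitely many non-free orbits on $\M$.

Conversely, $(\dagger)$ implies equivariant amalgamation at $A$. An $m$-subset of $C'$ meeting $C'\setminus C$ is carried into $B_1$ only by elements of $\Omega$. So the given orientations extend invariantly to their $\Theta$-orbits in $B^+$. By $(\dagger)$, each remaining orbit of $m$-sets also has an invariant orientation. It therefore remains to decide when $(\dagger)$ and robustness hold for all $A$. In $(\dagger)$ it suffices to test elements whose order is a power of $2$.

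\emph{Case 1: $k\geq6$.} A $3$-cycle induces only even permutations, so it preserves some $m$-hypertournament on $k$ points. It fixes at least three points, so robustness fails.

\emph{Case 2: $k<m$.} Here $\Theta$ is the full symmetric group, so robustness holds exactly when $k\leq3$. For $k=1$ there is nothing more to check. For $k=2$, the involution has no fixed point in $X$, and $(\dagger)$ says that $m\not\equiv2\pmod4$. For $k=3$, each involution has one fixed point in $X$, and $(\dagger)$ says that $\lfloor m/2\rfloor$ is even.

\emph{Case 3: $m\leq k\leq5$.} Now $\Theta$ contains no transposition of $A$. So a subgroup of order $2$, $3$, $4$ or $5$ has at most $1$, $2$, $3$ or $0$ points, respectively, in non-free orbits. Any larger subgroup has order greater than $k$. Hence $\Theta$ is robust.

A non-trivial element $g$ of $2$-power order is a double transposition or a $4$-cycle on $A$. Thus $\langle g\rangle$ fixes at most one point of $X$ and acts freely elsewhere. As $m\leq5$, each invariant $m$-subset of $X$ is $\langle g\rangle$-isomorphic to one inside $A$, on which $g$ is even. So $(\dagger)$ holds. This proves (III).

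\subsection{Anticlique-free oriented graphs}

Let $\M$ be the generic oriented graph with no anticlique of size $n$. The case $k=1$ follows from Theorem \ref{t:rigid}. Note that a point moved by an involution is not adjacent to its image.

Let $(n,k)=(3,2)$. We need equivariant amalgamation at a non-edge, where $\Theta=\langle\iota\rangle$ acts freely. If $\Omega=\Theta$, draw all edges from $C'\setminus C$ to $B\setminus C$. If $\Omega=1$, we may add one point $y$ at a time, and by strong amalgamation we may assume that $B\cup\{y\}$ is already a member of the age. Add $y\iota$ with the transported edges, not adjacent to $y$. A new anticlique of size $3$ would have the form $\{y,y\iota,x\}$. But then $\{y,x,x\iota\}$ would be an anticlique in $B\cup\{y\}$. So Theorem \ref{t:main} applies.

Now let $k\geq2$ and $(n,k)\neq(3,2)$, and suppose that $G$ acts sharply $k$-homogeneously. Doubling one vertex of a tournament on $k-1$ points gives a substructure with a transposition as an automorphism. So $G$ contains an involution $\iota$ with finitely many fixed points, and with at least one if $k\geq3$.

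It suffices to find an anticlique $S$ of size $n-2$ such that $S\cup S\iota$ contains no anticlique of size $n-1$. Indeed, there are then infinitely many points adjacent to nothing in $S\cup S\iota$. One of them, $y$, is moved by $\iota$, and $S\cup\{y,y\iota\}$ is a forbidden anticlique.

If $n=3$, then $k\geq3$, and we let $S$ consist of a fixed point. If $n\geq4$, choose in turn moved points $x_1,\dots,x_{n-2}$ in distinct $\iota$-orbits such that, for $i<j$, the point $x_j$ is not adjacent to $x_i$ and $x_j\to x_i\iota$. Let $S=\{x_1,\dots,x_{n-2}\}$. An anticlique in $S\cup S\iota$ which meets both $S$ and $S\iota$ has size $2<n-1$, so $S$ is as required. This proves (IV), and completes the proof of Corollary \ref{c:examples}.

\section{Further questions}

\begin{question}
Is it decidable, given $k$ and a finitely bounded strong amalgamation class in a finite language, whether its \Fr limit admits a sharply $k$-homogeneous action?
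\end{question}

\begin{question}
Can the least possible $n_0\geq2$ in Theorem \ref{t:rigid}(ii) be read off from the action of $\Aut(\M)$ on the $\sim$-classes of $k$-tuples?
\end{question}

\begin{question}
Does a finitely generated group act sharply $2$-homogeneously, or sharply $3$-homogeneously, on the rational Urysohn space?
\end{question}

\end{document}
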